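\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Cat}{\mathscr C}
\newcommand{\KG}{\mathbf K}
\newcommand{\HG}{\mathbf H}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\spanlin}{span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of the graph description of $D_4^+$]
{A short proof of the graph description\\ of the quantum group $D_4^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

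\begin{abstract}
Gromada introduced a quantum analogue $D_4^+$ of the Coxeter group $D_4$ and
showed that each of its intertwiner spaces is spanned by a finite set of planar
bipartite graphs. We give a short, self-contained proof of his results. The
finiteness was originally derived from a generating algorithm and the
termination of a word rewriting system. We obtain it by adding two instances of
Euler's bound on the number of edges. This also gives an explicit estimate: a
graph with $n$ labels has at most $(n+1)^2/4$ vertices.
\end{abstract}

\maketitle

\section*{Introduction}

By the Tannaka--Krein duality of Woronowicz \cite{Wor88}, a compact matrix
quantum group is determined by the intertwiners between the tensor powers of its
fundamental representation. For the free hyperoctahedral quantum group $H_N^+$,
these are described by non-crossing partitions \cite{BS09}, of which there are
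obviously finitely many on a given set of points. For other quantum groups one
needs planar graphs with inner vertices, as in \cite{MR19}. It is then a real
problem to single out finitely many graphs spanning a given intertwiner space.

In \cite{Gro22}, Gromada defined a quantum subgroup $D_4^+\subseteq H_4^+$ and
solved this problem for it. The aim of this article is to give a simpler proof
of the two main theorems of that work. The first one places $D_4^+$ relative to
the Coxeter group $D_4$. We prove it in Section~\ref{sec.qg}.

\begin{customthm}{A}[{\cite[Theorem A]{Gro22}}]\label{T.A}
There are strict inclusions $D_4\subsetneq D_4^+\subsetneq H_4^+$. Requiring the
entries of the fundamental representation of $D_4^+$ to commute yields $D_4$,
and so does requiring them to $(-1)$-commute.
\end{customthm}

The second one describes the intertwiners and is proved in
Sections~\ref{sec.graph} and~\ref{sec.finite}. The terminology is recalled in
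Section~\ref{secc.graphs}. The bound in part~(1) is an addition to the original
statement.

\begin{customthm}{B}[{\cite[Theorem B]{Gro22}}]\label{T.B}
For $k,l\in\N_0$, denote by $C(k,l)$ the set of bilabelled graphs
$\KG=(K,\mathbf a,\mathbf b)$ with $k$ inputs and $l$ outputs such that
\begin{enumerate}
\item[(i)] $\KG$ is planar,
\item[(ii)] all extended degrees $\tilde d_v$ are even,
\item[(iii)] $K$ has a bipartition with all labelled vertices in the same part,
\item[(iv)] no vertex satisfies $d_v=\tilde d_v=2$,
\item[(v)] no two edges are parallel,
\item[(vi)] each component of $K$ contains a labelled vertex.
\end{enumerate}
Let $u$ be the fundamental representation of $D_4^+$ and let $A$ be the
$4\times4$ matrix with entries $A_{ij}=\delta_{ij}-1/2$. Then
\begin{enumerate}
\item $C(k,l)$ is finite, and its elements have at most $(k+l+1)^2/4$ vertices;
\item $\Mor(u^{\otimes k},u^{\otimes l})=\spanlin\{T^A_\KG\mid\KG\in C(k,l)\}$.
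\end{enumerate}
\end{customthm}

The difficult part is the finiteness. In \cite[Section~4]{Gro22}, Euler's formula
provides a removable vertex, a $K_5$-minor argument controls its position, and
these facts lead to an algorithm generating $C(k,l)$. The algorithm is then
encoded as a rewriting system on words and shown to terminate. We replace all of
this by one inequality (Lemma~\ref{L.layers}): if the vertices are sorted by
their distance from the labelled ones, then each layer is smaller than the
previous one.

Removing layers to obtain a quadratic bound is a classical idea. It underlies
Lyndon's area theorem in small cancellation theory \cite[Theorem~V.6.2]{LS77},
and it appears in the work of Olshanskii and Sapir on $(p,q)$-maps \cite{OS17}
and of Angel, Benjamini and Horesh on triangulations \cite{ABH16}. Non-positive
curvature of reduced diagrams is also familiar from Kuperberg's webs
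\cite{Kup96}. The area estimates just mentioned follow the perimeter of a map as
its outer faces are removed. We count the vertices at a given graph distance
instead. As a result, we never examine a face or a boundary walk, and cut
vertices or disconnected remainders need no attention.

For part~(2), we keep Gromada's two kinds of vertices and his three reduction
moves. His inductive description of the graph category is replaced by the usual
slicing of a planar diagram \cite{JS91}. Theorem~\ref{T.A} is read off from the
defining relations, with no use of partitions, of the permanent intertwiner, or
of linear independence results. The only theorems we quote are Tannaka--Krein
duality and Euler's bound.

In the later work \cite{Gro22b}, Gromada showed that the associated linear
diagram category is isomorphic, though not monoidally, to a product of two
Temperley--Lieb categories, and that $D_4^+$ is isomorphic to $SO_4^{-1}$. We
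neither use nor reprove these finer results.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Quantum groups and Tannaka--Krein duality}

A square matrix $u$ over a unital $*$-algebra is \emph{orthogonal} if its entries
are self-adjoint and $uu^t=u^tu=1$. An orthogonal compact matrix quantum group
$G$ is a $*$-algebra $O(G)$ generated by the entries of an orthogonal matrix $u$,
such that $u_{ij}\mapsto\sum_su_{is}\otimes u_{sj}$ extends to a
$*$-homomorphism. We write $H\subseteq G$ if matching the generators defines a
$*$-homomorphism $O(G)\to O(H)$. The inclusion is strict if this map is not
injective. All our matrices have size four. The \emph{intertwiner spaces}
$$\Mor(u^{\otimes k},u^{\otimes l})=
\{T\colon(\C^4)^{\otimes k}\to(\C^4)^{\otimes l}\mid
Tu^{\otimes k}=u^{\otimes l}T\}$$
are closed under composition and tensor product. With $e_1,\dots,e_4$ the
standard basis, put
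$$M^{k,l}:=\sum_{s=1}^4e_s^{\otimes l}(e_s^{\otimes k})^*\colon
(\C^4)^{\otimes k}\to(\C^4)^{\otimes l}.$$
Thus $M^{1,1}=\id$, and $M^{0,2}$, $M^{2,0}$ are the duality morphisms. The
relations saying that these two are intertwiners are $uu^t=1$ and $u^tu=1$.

\begin{thm}[\cite{Wor88}, see also \cite{Mal18}]\label{T.TK}
Let $S$ be a set of linear maps between tensor powers of $\C^4$ that contains
$M^{1,1}$ and $M^{0,2}$ and is closed under adjoints. The universal $*$-algebra
with self-adjoint generators $u_{ij}$, subject to the relations that all
elements of $S$ are intertwiners, defines an orthogonal compact matrix quantum
group. Its intertwiner spaces are spanned by the maps obtained from $S$ and
$\id_\C$ by compositions and tensor products.
\end{thm}

\subsection{Cubic matrices}

An orthogonal matrix $w$ is \emph{cubic} if
$$w_{ij}w_{ik}=0=w_{ji}w_{ki}\qquad\text{whenever }j\neq k.$$
These relations are the equation $M^{2,2}w^{\otimes2}=w^{\otimes2}M^{2,2}$
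written in coordinates. They imply
\begin{equation}\label{eq.cube}
w_{ij}=w_{ij}\sum_kw_{ik}^2=w_{ij}^3.
\end{equation}
The algebra $O(H_4^+)$ is generated by a universal cubic matrix. The real cubic
matrices form the group $H_4$ of signed permutation matrices. Those with an even
number of entries $-1$ form the Coxeter group $D_4$.

The entries of a matrix \emph{$(-1)$-commute} if entries at two different
positions anticommute when they share a row or a column, and commute otherwise.

\subsection{Bilabelled graphs}
\label{secc.graphs}

Following \cite{MR19,Gro22}, a \emph{bilabelled graph} is a triple
$\KG=(K,\mathbf a,\mathbf b)$, taken up to isomorphism. Here $K$ is a finite
undirected graph, possibly with parallel edges, and the \emph{inputs}
$\mathbf a=(a_1,\dots,a_k)$ and \emph{outputs} $\mathbf b=(b_1,\dots,b_l)$ are
tuples of vertices, with repetitions allowed. The vertices occurring in these
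tuples are called \emph{labelled}.

We draw $K$ inside a rectangle and add \emph{strings} joining $a_1,\dots,a_k$ to
the top side and $b_1,\dots,b_l$ to the bottom side, which they meet in this
order from left to right. If this can be done with no crossings among the edges
and strings, then $\KG$ is \emph{planar}. (The boundary of the rectangle is the
enveloping cycle of \cite{MR19,Gro22}.) The degree $d_v$ counts the edges at $v$,
and the \emph{extended degree} $\tilde d_v$ counts both the edges and the strings.

The map $T^A_\KG\colon(\C^4)^{\otimes k}\to(\C^4)^{\otimes l}$ has the entries
\begin{equation}\label{eq.T}
[T^A_\KG]_{\mathbf{ij}}=
\sum_{\substack{\varphi\colon V(K)\to\{1,2,3,4\}\\
\varphi(\mathbf a)=\mathbf j,\ \varphi(\mathbf b)=\mathbf i}}\ 
\prod_{xy\in E(K)}A_{\varphi(x)\varphi(y)}.
\end{equation}

Finally, recall \emph{Euler's bound}: a simple bipartite planar graph with
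$n\ge3$ vertices has at most $2n-4$ edges. To include the case $n=2$, we use it
in the weaker form
\begin{equation}\label{eq.euler}
|E|\le2|V|-3\qquad\text{if }|V|\ge2.
\end{equation}

\section{The quantum group $D_4^+$}
\label{sec.qg}

We have $A=1-J/2$, where $J$ is the all-ones matrix. Since $J^2=4J$,
$$A=A^t,\qquad A^2=1,\qquad (A_{ij})^2=1/4.$$
Put $X^{k,l}:=A^{\otimes l}M^{k,l}A^{\otimes k}$. Then $X^{k,l}$ is an intertwiner
for $u$ if and only if $M^{k,l}$ is an intertwiner for $AuA$.

\begin{defn}
The quantum group $D_4^+$ is the one given by Theorem~\ref{T.TK} for
$$S=\{M^{1,1},M^{0,2},M^{2,0},M^{2,2},X^{2,2}\}.$$
In other words, $O(D_4^+)$ is the universal $*$-algebra generated by the entries
of a matrix $u$ such that both $u$ and $AuA$ are cubic.
\end{defn}

This is the definition of \cite{Gro22}. The generators used there are $M^{0,4}$
and $X^{0,4}$, which are rotations of $M^{2,2}$ and $X^{2,2}$.

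\begin{proof}[Proof of Theorem~\ref{T.A}]
In a cubic matrix, entries at different positions of one row or column have
product zero, so they both commute and anticommute. Hence commutativity and
$(-1)$-commutativity define the same quotient of $O(D_4^+)$. By \eqref{eq.cube},
it is a quotient of the algebra of functions on the finite set
$\{-1,0,1\}^{4\times4}$. It is therefore the algebra of functions on the set of
matrices satisfying the defining relations, namely $\{g\in H_4\mid AgA\in H_4\}$.

For $g\in H_4$, we have $AgA\in H_4$ exactly when $g$ preserves the set
$\{\pm Ae_1,\dots,\pm Ae_4\}$. This set consists of all vectors with entries
$\pm1/2$ and an odd number of minus signs. So $g$ preserves it exactly when
$g\in D_4$. This identifies the quotient and gives
$D_4\subseteq D_4^+\subseteq H_4^+$.

The matrix $g=\diag(-1,1,1,1)$ is cubic while $AgA$ is not, so the second
inclusion is strict. For the first one, we use Wang's example \cite{Wan98}. Take
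non-commuting orthogonal projections $p,q\in M_2(\C)$ and put
$$w=\begin{pmatrix}p&1-p\\1-p&p\end{pmatrix}\oplus
\begin{pmatrix}q&1-q\\1-q&q\end{pmatrix}.$$
This matrix is cubic. Its rows and columns sum to $1$, so it commutes with $J$
and $AwA=w$. Thus $u\mapsto w$ defines a representation of $O(D_4^+)$, and this
algebra is not commutative.
\end{proof}

\section{Intertwiners of $D_4^+$ in terms of graphs}
\label{sec.graph}

Let $\Cat(k,l)$ be the set of bilabelled graphs with $k$ inputs and $l$ outputs
that satisfy (i)--(iii). For such a graph we fix a bipartition as in (iii). We
call the part containing the labelled vertices \emph{black} and the other part
\emph{white}.

\begin{prop}\label{P.span}
For all $k,l\in\N_0$, we have
$\Mor(u^{\otimes k},u^{\otimes l})=\spanlin\{T^A_\KG\mid\KG\in C(k,l)\}$.
\end{prop}

We split the proof into three lemmas.

\begin{lem}\label{L.in}
If $\KG\in\Cat(k,l)$, then $T^A_\KG\in\Mor(u^{\otimes k},u^{\otimes l})$.
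\end{lem}
\begin{proof}
Let $w$ be cubic and let $m+n$ be even. For $m,n\ge1$, the cubic relations give
$$M^{m,n}w^{\otimes m}=\sum_{s,t}e_s^{\otimes n}(e_t^{\otimes m})^*\,w_{st}^m,
\qquad
w^{\otimes n}M^{m,n}=\sum_{s,t}e_s^{\otimes n}(e_t^{\otimes m})^*\,w_{st}^n.$$
By orthogonality, the formulas remain valid for $m=0$ or $n=0$ if $w_{st}^0$ is
replaced by $w_{st}^2$. The two sums agree by \eqref{eq.cube}. Taking $w=u$ and
$w=AuA$, we see that $M^{m,n}$ and $X^{m,n}$ are intertwiners for $u$.

Now take a planar drawing of $\KG$ by polygonal arcs, and call its edges and
strings \emph{wires}. Each wire has exactly one black end. Let every wire carry
an index, with $\mathbf j$ on the input strings and $\mathbf i$ on the output
strings. Give a vertex $v$ whose wires carry $t_1,\dots,t_d$ the weight
$$\sum_s\delta_{st_1}\cdots\delta_{st_d}\quad\text{if $v$ is black},\qquad
\sum_sA_{st_1}\cdots A_{st_d}\quad\text{if $v$ is white}.$$
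These are the entries of $M^{m,n}$ and $X^{m,n}$ for any splitting $d=m+n$.
Multiply all weights and sum over the indices on the edges. The result is
\eqref{eq.T}: if we write $\varphi(v)$ for the index $s$ at $v$, the Kronecker
deltas force each wire to carry the value of $\varphi$ at its black end.

Insert a black vertex of degree two at every bend of a wire, which does not
change the sum. Move the vertices slightly so that their heights are distinct,
and cut the rectangle into horizontal strips containing one vertex each. A wire
that crosses a strip without meeting its vertex passes to the left or to the
right of that vertex and all its wires. Summing over the indices along the cuts
therefore writes $T^A_\KG$ as a composition of maps
$$\id^{\otimes p}\otimes M^{m,n}\otimes\id^{\otimes q}\qquad\text{and}\qquad
\id^{\otimes p}\otimes X^{m,n}\otimes\id^{\otimes q},$$
one for each strip. By (ii), $m+n$ is always even, so these are intertwiners.
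\end{proof}

\begin{lem}\label{L.onto}
Every element of $\Mor(u^{\otimes k},u^{\otimes l})$ is a linear combination of
maps $T^A_\KG$ with $\KG\in\Cat(k,l)$.
\end{lem}
\begin{proof}
The maps $M^{m,n}\in S$ come from graphs with a single vertex, and $\id_\C$ comes
from the empty graph. The map $X^{2,2}$ comes from a white vertex joined to four
black vertices with one string each. All these graphs lie in $\Cat$. By
Theorem~\ref{T.TK}, it remains to realize tensor products and compositions within
$\Cat$.

For tensor products, place the drawings side by side. For $T^A_\HG T^A_\KG$, place
$\KG$ above $\HG$, connect the corresponding strings and contract them, erasing
any that have become loops. This identifies the $i$-th output of $\KG$ with the
$i$-th input of $\HG$ for every $i$, so by \eqref{eq.T} the resulting graph
represents $T^A_\HG T^A_\KG$. It is planar by construction. Only black vertices
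are identified, so (iii) holds. The extended degree of a merged vertex is the sum
of the old ones, minus two for each connected pair of strings at it, so (ii)
holds.
\end{proof}

\begin{lem}\label{L.reduce}
If $\KG\in\Cat(k,l)$, then $T^A_\KG$ is a scalar multiple of $T^A_{\HG}$ for some
$\HG\in C(k,l)$.
\end{lem}
\begin{proof}
If (vi) fails, delete a component with no labelled vertex. It contributes only a
scalar factor to \eqref{eq.T}. If (v) fails, delete two parallel edges. They
contribute the factor $(A_{ij})^2=1/4$. If (v) holds and (iv) fails, there is an
unlabelled vertex $v$ of degree two with distinct neighbours $x,y$ of the same
colour. Summing over $\varphi(v)$ gives
$[A^2]_{\varphi(x)\varphi(y)}=\delta_{\varphi(x)\varphi(y)}$, so contracting both
edges at $v$ leaves the map unchanged. The new vertex has the colour of $x$ and
$y$ and the even extended degree $\tilde d_x+\tilde d_y-2$.

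Each move preserves (i)--(iii) and decreases $|V(K)|+|E(K)|$, so the process ends
in $C(k,l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.span}]
Lemma~\ref{L.in} gives the inclusion $\supseteq$. Lemmas~\ref{L.onto}
and~\ref{L.reduce} give the inclusion $\subseteq$.
\end{proof}

\section{Finiteness of the sets $C(k,l)$}
\label{sec.finite}

Fix $\KG\in C(k,l)$. Let $L_0$ be the set of labelled vertices and let $L_r$ be
the set of vertices at distance $r$ from $L_0$. By (vi), these \emph{layers}
cover $V(K)$. By (iii), they are alternately black and white, so every edge joins
two consecutive layers. The degree of a vertex outside $L_0$ is even by (ii), is
not two by (iv), and is not zero by (vi). Hence it is at least four.

\begin{lem}\label{L.layers}
If $L_{r+1}\neq\emptyset$, then $|L_{r+1}|\le|L_r|-2$.
\end{lem}
\begin{proof}
Let $K_s$ be the subgraph induced on $L_s\cup L_{s+1}\cup\cdots$, and denote by
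$n_s$ and $m_s$ its numbers of vertices and edges.

Suppose $L_s\neq\emptyset$. In a planar drawing of $\KG$, collapse the boundary of
the rectangle to a vertex $\infty$, so that the strings become edges. The set
$\{\infty\}\cup L_0\cup\dots\cup L_{s-1}$ induces a connected subgraph. Contract
it to a single vertex and discard loops and repeated edges. What remains is $K_s$
together with one extra vertex, whose neighbours are exactly the elements of
$L_s$. This graph is simple, bipartite and planar, so \eqref{eq.euler} gives
\begin{equation}\label{eq.layer}
m_s+|L_s|\le2n_s-1.
\end{equation}

Now add up the degrees in $K$ of the vertices of $K_{r+1}$. The $m_{r+1}$ edges of
$K_{r+1}$ are counted twice, and the $m_r-m_{r+1}$ edges between $L_r$ and
$L_{r+1}$ are counted once. Using \eqref{eq.layer} for $s=r$ and $s=r+1$, and then
$n_r=n_{r+1}+|L_r|$, we obtain
\begin{align*}
4n_{r+1}\le m_r+m_{r+1}
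&\le(2n_r-|L_r|-1)+(2n_{r+1}-|L_{r+1}|-1)\\
&=4n_{r+1}+|L_r|-|L_{r+1}|-2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.B}]
Part~(2) is Proposition~\ref{P.span}. For part~(1), put $n=k+l$. Since
$|L_0|\le n$, Lemma~\ref{L.layers} gives
$$|V(K)|\le\sum_{0\le r<n/2}(n-2r)\le\frac{(n+1)^2}{4}.$$
By (iii) and (v), the graph $K$ is simple. There are finitely many simple graphs
with at most $(n+1)^2/4$ vertices, and each admits finitely many tuples
$\mathbf a$, $\mathbf b$ of lengths $k$, $l$.
\end{proof}

\section{Concluding remarks}
\label{sec.remarks}

Section~\ref{sec.finite} uses the parity condition (ii) only to exclude
unlabelled vertices of degree one or three. The same bound therefore holds for
every planar bilabelled graph that satisfies (iii), (v) and (vi) and whose
unlabelled vertices have degree at least four.

Section~\ref{sec.graph} uses only that $A$ is real and symmetric, that $A^2=1$,
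and that all its entries have the same square. It applies equally to
$A=H/\sqrt N$ for any real symmetric Hadamard matrix $H$ of size $N$, with the
quantum group defined by requiring $u$ and $AuA$ to be cubic. Quantum groups of
this kind are studied in \cite{Gro22b}.

\end{document}
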